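\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Un}{\mathrm U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\kdeg}{\operatorname{kdeg}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{Exact Transformations of an Unknown Unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which unitary operations $f(U)$ a quantum circuit can
carry out, deterministically and without error, from finitely many calls
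to an unknown $d\times d$ unitary $U$. They are exactly those whose
channel depends polynomially on the channel of $U$. Every
transformation of degree $D$ can be carried out with $O(d^2D)$ calls,
whatever the output dimension, and without access to $U^{-1}$ or to a
controlled $U$. This bound is optimal up to an absolute constant for
all $d$ and $D$.
\end{abstract}

\begin{quote}
\small
\noindent\textbf{AI Declaration.}
An artificial intelligence system found the proofs and wrote this text.
They have not been checked independently.
\end{quote}

\section{Introduction}

\subsection{Black-box unitaries and their transformations}
Let $d\geqslant2$, and suppose that a unitary $U\in\Un(d)$ is available
only as a black box. A \emph{circuit with $N$ calls} is a product
\begin{equation}\label{eq:circuit}
 Z(U)=V_N(U\otimes I)V_{N-1}\cdots V_1(U\otimes I)V_0
 \colon\ \C^m\to\C^{m'}\otimes\cE,
\end{equation}
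where the $V_j$ are isometries between finite-dimensional Hilbert
spaces that do not depend on $U$. The register $\cE$ is discarded at
the end. The circuit \emph{implements} a map $f\colon\Un(d)\to\Un(m)$
if $m'=m$ and for every $U$ there is a unit vector $\eta(U)$ with
\[
 Z(U)\varphi=f(U)\varphi\otimes\eta(U)\qquad(\varphi\in\C^m).
\]
Equivalently, its channel is $\rho\mapsto f(U)\rho f(U)^*$. No error
and no probability of failure are allowed. The \emph{exact query
complexity} $Q(f)$ is the least possible $N$, with $Q(f)=\infty$ if
there is no such circuit.

Let $\cP_D$ be the space of functions on $\Un(d)$ given by polynomials
that are homogeneous of degree $D$ in the entries of $U$, and also of
degree $D$ in those of $\overline U$. The channel of $f(U)$ has the
matrix $f(U)\otimes\overline{f(U)}$, and we put
\[
 \deg f=\min\{D\mid\text{all entries of }f\otimes\overline f
 \text{ lie in }\cP_D\}.
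\]
We call $f$ \emph{polynomial} if such a $D$ exists, and set
$\deg f=\infty$ otherwise.

For example, $\overline U$, $U^T$ and $U^{-1}$ have degree one, and
$U^k$ has degree $|k|$. Other examples have no relation to the group
law. If $x_1,\ldots,x_k\in\cP_D$ are real-valued with
$\sum_ix_i^2=1$, and $\gamma_1,\ldots,\gamma_k$ are anticommuting
Hermitian unitaries, then $\sum_ix_i(U)\gamma_i$ is unitary and has
degree at most $2D$.

The \emph{exact transformation problem} asks for which $f$ the number
$Q(f)$ is finite, and how large it then is. Circuits of the form
\eqref{eq:circuit} are the quantum combs of \cite{CDP}, and the
problem has mostly been studied one transformation at a time.
Conjugation can be implemented with $d-1$ calls \cite{MSM}. For
transposition and inversion, the earlier protocols either fail with
positive probability \cite{QDSSM} or are approximate \cite{QE}. A
deterministic exact inversion was found for $d=2$ in \cite{YSM}, and
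then for all $d$, with $O(d^2)$ calls, in \cite{CMLZW}.

For general $f$, several necessary conditions are known. The
polynomial method \cite{BBCMW} gives $Q(f)\geqslant\deg f$.
Topological obstructions, which exclude for instance the controlled
version of $U$, were found in \cite{GST}. A lower bound in terms of
the derivative of $f$ was proved in \cite{OYM}. It shows that
inversion needs at least $d^2$ calls, so the degree alone does not
determine $Q(f)$.

General constructions are known when errors or failures are allowed.
One can learn $U$ to precision $\varepsilon$ with
$\Theta(d^2/\varepsilon)$ calls \cite{HKOT} and apply $f$ to the
estimate. One can also make the failure probability of a probabilistic
exact protocol exponentially small \cite{DQSM}. Neither procedure
becomes exact after finitely many calls.

An exact construction can be assembled from existing tools. Expand a
polynomial $f\otimes\overline f$ into monomials, use a linear
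combination of unitaries \cite{CW}, amplify the result \cite{BCCKS},
and supply the required inverses by \cite{CMLZW}. Its cost, however,
is proportional to a coefficient norm of the expansion, for which the
evident bound depends on $m$ and is exponential in the degree. We are
not aware of an earlier sharp upper bound for general $f$.

Our main result solves the exact transformation problem, with the
optimal dependence on both the dimension and the degree.

\begin{theorem}\label{thm:main}
A map $f\colon\Un(d)\to\Un(m)$ can be implemented if and only if it is
polynomial, and then
\[
 \deg f\leqslant Q(f)\leqslant200\,d^2\deg f.
\]
For every $D\geqslant1$, the maps $U^D$ and $U^{-D}$ have degree $D$,
and $Q(U^D)=D$ while $Q(U^{-D})\geqslant(d^2-1)D$.
\end{theorem}

In particular, suppose that the channel of $f(U)$ is any linear
function of the $N$th tensor power of the channel of $U$. This covers
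processes with indefinite causal order, and probabilistic exact
protocols whose success probability is positive and independent of
$U$. Then $\deg f\leqslant N$, so an ordinary deterministic circuit
implements $f$ with $200\,d^2N$ calls.

We also treat promises on $U$ and outputs that are not unitary. For a
family of channels $\Lambda=(\Lambda_U)_{U\in\Un(d)}$, let $Q(\Lambda)$
be the least number of calls of a circuit whose channel is $\Lambda_U$
for all $U$. Let $\kdeg\Lambda$ be the least $D$ such that $\Lambda$
has finitely many Kraus operators with entries in $\cP_D$. Both numbers
may be infinite.

\begin{theorem}\label{thm:more}
\begin{enumerate}
\item[(i)] Let $\Sigma\subseteq\Un(d)$ be any set. A map
$f\colon\Sigma\to\Un(m)$ can be implemented for all $U\in\Sigma$ if
and only if the entries of $f\otimes\overline f$ are restrictions of
elements of some $\cP_D$.
\item[(ii)] Every family of channels satisfies
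$\kdeg\Lambda\leqslant Q(\Lambda)\leqslant400\,d^2\kdeg\Lambda$.
\item[(iii)] Suppose that the Choi matrix of $\Lambda$ has entries in
some $\cP_D$. If it is positive definite for all $U$, then
$Q(\Lambda)<\infty$. Without definiteness this fails for every $d$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}
We may assume that the target is a unitary matrix $F(U)$ with entries
in $\cP_D$. The plan is to estimate $U$ coherently, apply $F$ to the
estimate, and then remove first the bias and then the fluctuations of
this procedure.

The estimate is held in a register of functions on $\Un(d)$. We
construct a class function $\psi$ such that $|\psi|^2$ is concentrated,
up to a phase, within distance $O(1/D)$ of the identity in operator
norm. Its translate $\psi_U(W)=\psi(U^{-1}W)$ can be prepared with
$O(d^2D)$ calls. Probes made from characters are standard in unitary
estimation \cite{Kahn,YRC}. Ours is a determinant of sine states, as
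used for a single phase in \cite{BDM}.

By Bernstein's inequality, convolution with $|\psi|^2$ is close to the
identity on $\cP_D$. It can therefore be inverted there. Inverting a
positive kernel on polynomials of bounded degree is a known route to
sums-of-squares certificates \cite{Reznick,FF}. We write the inverse
as a signed combination of translations and get
\[
 F(U)=\sum_jc_j\int F(WG_j)\,|\psi_U(W)|^2\,dW,
 \qquad\sum_j|c_j|=2.
\]
Thus a fixed unitary, compressed to the probe, equals $F(U)/2$ exactly.
One round of oblivious amplitude amplification \cite{BCCKS} turns this
into $F(U)$.

The difficulty is that amplification needs the reflection about
$\psi_U$. Reversing the preparation call by call would cost $O(d^4D)$.
Instead, we undo the left translation by a right translation, which
needs only forward calls. The two do not cancel, and their product is
conjugation by $U$. But $\psi$ is invariant under conjugation, and all
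functions that occur in the circuit are products of the probe with an
element of $\cP_D$. The remaining conjugation therefore acts through a
tensor representation with only $4D$ factors. We reverse these factors
one at a time, again with $O(d^2D)$ calls in total.

\section{The proof}
\subsection{Reductions and notation}\label{sec:reductions}

Integrals over $\Un(d)$ refer to the Haar probability measure, and
$\|\cdot\|_\infty$ is the supremum norm. The space $\cP_D$ is invariant
under left and right translations and under complex conjugation. Its
elements are unchanged when $U$ is multiplied by a phase. Since
$\sum_{i,j}|U_{ij}|^2=d$, we have $\cP_D\subseteq\cP_{D+1}$.

An operation is \emph{fixed} if it does not depend on $U$. If $Y$ is a
fixed isometry, then another fixed isometry sends each $Y\varphi$ to
$\varphi\otimes\eta$, with $\eta$ constant. We call this \emph{undoing}
$Y$. A circuit may be used as a subroutine with fresh auxiliary
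registers, since its vector $\eta(U)$ splits off as a tensor factor.
Subroutines will never be controlled, so scalar phases depending on
$U$ are harmless.

The entries of \eqref{eq:circuit} are homogeneous of degree $N$ in
$U$. Hence the matrix of its channel has entries in $\cP_N$, which
proves $\deg f\leqslant Q(f)$. If $\deg f=0$, the channel of $f$ is
constant and $Q(f)=0$. If $\deg f=D\geqslant1$, then
$F=f\otimes\overline f$ is unitary with entries in $\cP_D$. A circuit
for $F$ gives one for $f$: put a fixed vector into the second factor
and discard it at the end. It therefore suffices to implement unitary
matrices with entries in $\cP_D$, where $D\geqslant1$.

\subsection{Representations, inverses and transposes}

We first record the cost of a representation in terms of its weights.
The case of $\overline U$ is the protocol of \cite{MSM}.

\begin{lemma}\label{lem:rep}
Let $\pi$ be a finite-dimensional unitary representation of $\Un(d)$,
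and let $n,a$ be integers. Suppose that every weight of $\pi$ has
coordinate sum $n$ and all coordinates at least $-a$. Then $\pi(U)$ can
be implemented with $n+ad$ calls. In particular, $\overline U$ can be
implemented with $d-1$ calls.
\end{lemma}
\begin{proof}
Put $N=n+ad$. The highest weights of $\pi\otimes\det^a$ are partitions
of $N$ with at most $d$ parts. By Schur--Weyl duality, all its
irreducible constituents occur in $U^{\otimes N}$. So there is a fixed
isometry $Y$ with
\[
 (U^{\otimes N}\otimes I)Y=\det(U)^a\,Y\pi(U).
\]
Apply $Y$, make $N$ calls, and undo $Y$. For $\overline U$ take $n=-1$
and $a=1$.
\end{proof}

The next lemma is a version of the inversion algorithm of
\cite{CMLZW}. We include a proof because we also need the transpose.

\begin{lemma}\label{lem:inverse}
Each of $U^{-1}$ and $U^T$ can be implemented with at most $2d^2$ calls.
\end{lemma}
\begin{proof}
We implement $U^{-1}$ with at most $2d$ uses each of $U$ and
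$\overline U$. Exchanging their roles gives $\overline U^{-1}=U^T$.
By Lemma~\ref{lem:rep}, both circuits then need at most
$2d+2d(d-1)=2d^2$ calls.

We work in $(\C^d)^{\otimes3}$, and a subscript on an operator names
the factor on which it acts. Let $\Omega=d^{-1/2}\sum_ie_i\otimes e_i$,
and define isometries $a\xi=\xi\otimes\Omega$ and
$b\xi=\Omega\otimes\xi$. Then $b^*a=I/d$. Put $\Delta=\arcsin(1/d)$
and define $b',a'$ by
\[
 a=\sin\Delta\;b+\cos\Delta\;b',\qquad
 a'=\cos\Delta\;b-\sin\Delta\;b'.
\]
These are isometries with $b^*b'=0$ and $a^*a'=0$. All four maps
intertwine $U$ with $U\otimes\overline U\otimes U$.

For a unit input vector $\varphi$, put
\[
 \chi=U^{-1}\varphi,\qquad T=U_1\overline U_2,\qquad
 g=Tb\chi,\qquad h=Tb'\chi.
\]
Since $Tb=b$, we have $g=\Omega\otimes U^{-1}\varphi$, and $h$ is
orthogonal to the range of $b$. We want to produce $g$. One use of
$\overline U$ gives
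\[
 \overline U_2a\varphi=Ta\chi=\sin\Delta\;g+\cos\Delta\;h.
\]

Consider the following step. Record in a flag qubit whether the state
lies in the range of $b$. If it does, apply a fixed unitary with
$b\xi\mapsto a'\xi$, and then $U_1$. This sends $g$ to $U_1a'\chi$.
If it does not, apply $U_3$, and then a fixed unitary with
$b'\xi\mapsto a\xi$. Since $U_3h=b'\varphi$, this sends $h$ to
$a\varphi=U_1a\chi$. A single uncontrolled use of $U$ serves both
branches, with controlled swaps of the first and third factors before
and after it. The range of $a$ is invariant under $U_1$. It therefore
contains the second result and is orthogonal to the first, so a fixed
unitary erases the flag. Finally apply $\overline U_2$. The whole step
is the rotation
\[
 g\mapsto\cos\Delta\;g-\sin\Delta\;h,\qquad
 h\mapsto\sin\Delta\;g+\cos\Delta\;h.
\]

We can also multiply $g$ by any phase $e^{i\tau}$ while fixing $h$,
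using the projection $bb^*$. Do this before the step, starting from
$\sin\theta\;g+\cos\theta\;h$ with
$\Delta\leqslant\theta\leqslant\pi/2-\Delta$. The new coefficient of
$h$ is $\cos\theta\cos\Delta-e^{i\tau}\sin\theta\sin\Delta$. Its
modulus takes all values between $\cos(\theta+\Delta)$ and
$\cos(\theta-\Delta)$. After correcting phases, one step can thus
replace $\theta$ by any angle in $[\theta,\theta+\Delta]$. Starting at
$\Delta\leqslant\pi/6$, we reach $\pi/2-\Delta$ in
$\lceil\pi/(2\Delta)\rceil-2$ steps, and $\pi/2$ in one more. As
$\lceil\pi/(2\Delta)\rceil\leqslant2d$, the claim follows.
\end{proof}

\subsection{A concentrated class function}

We measure the distance of $W\in\Un(d)$ from the scalar matrices by
\[
 r(W)=\min\{\|H\|\mid H=H^*,\ e^{iH}\text{ is a scalar multiple of }W\},
\]
where $\|\cdot\|$ is the operator norm. For a partition $\lambda$ with
at most $d$ parts, let $\pi_\lambda$ be the irreducible representation
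with highest weight $\lambda$, and let $\chi_\lambda$ be its character.

The following lemma provides the probe.

\begin{lemma}\label{lem:probe}
For every integer $M>d$ there are an integer $n\geqslant0$ and a linear
combination $\psi$ of characters $\chi_\lambda$ with $|\lambda|=n$ and
$\lambda_1\leqslant M$ such that
\[
 \int|\psi(W)|^2\,dW=1,\qquad
 \int r(W)|\psi(W)|^2\,dW\leqslant\frac{12d}M.
\]
\end{lemma}
\begin{proof}
For $1\leqslant k\leqslant d$ put $\alpha_k=\pi k/M$ and
\[
 u_k(\theta)=\sqrt{2/M}\,\sum_{l=1}^{M-1}\sin(l\alpha_k)e^{il\theta}.
\]
These functions are orthonormal for $d\theta/2\pi$ on $[-\pi,\pi]$.
If $W$ has eigenvalues $e^{i\theta_1},\ldots,e^{i\theta_d}$, with
$|\theta_j|\leqslant\pi$, set
\[
 \widetilde\psi(W)=
 \frac{\det\bigl(u_k(\theta_j)\bigr)_{j,k=1}^d}
      {\det\bigl(e^{ik\theta_j}\bigr)_{j,k=1}^d}.
\]
By the Cauchy--Binet formula and Weyl's character formula, this is a
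linear combination of characters $\chi_\lambda$ with
$\lambda_1\leqslant M-1-d$. By Weyl's integration formula, the angles
have the joint density $|\det(u_k(\theta_j))|^2/d!$ under
$|\widetilde\psi|^2dW$, relative to $\prod_jd\theta_j/2\pi$.
Expanding the determinant and using orthonormality gives
$\int|\widetilde\psi|^2=1$ and
\begin{equation}\label{eq:density}
 \int\sum_{j=1}^dw(\theta_j)\,|\widetilde\psi(W)|^2\,dW
 =\sum_{k=1}^d\int_{-\pi}^\pi w(\theta)|u_k(\theta)|^2\,
 \frac{d\theta}{2\pi}
\end{equation}
for every bounded measurable $w$.

Multiply the sum defining $u_k$ by
$e^{i\theta}+e^{-i\theta}-2\cos\alpha_k$. The recurrence for the sine
cancels all terms except those of frequencies $0$ and $M$, whose
coefficients have modulus $\sin\alpha_k$. Hence
\[
 |u_k(\theta)|^2\leqslant
 \frac{2\alpha_k^2}{M(\cos\alpha_k-\cos\theta)^2}.
\]
Put $\delta=\pi\alpha_d=\pi^2d/M$. For
$\delta\leqslant|\theta|\leqslant\pi$ we have
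\[
 \cos\alpha_k-\cos\theta
 =2\sin^2\frac\theta2-2\sin^2\frac{\alpha_k}2
 \geqslant\frac{2\theta^2}{\pi^2}-\frac{\alpha_k^2}2
 \geqslant\frac{3\theta^2}{2\pi^2}.
\]
On this set, therefore,
$|u_k(\theta)|^2\leqslant8\pi^2\delta^2/(9M\theta^4)$, and
\[
 \int_{\delta\leqslant|\theta|\leqslant\pi}
 |\theta|\,|u_k(\theta)|^2\,\frac{d\theta}{2\pi}\leqslant\frac{4\pi}{9M}.
\]
Let $w(\theta)=|\theta|$ for $|\theta|\geqslant\delta$, and $w(\theta)=0$
otherwise. Then
$r(W)\leqslant\max_j|\theta_j|\leqslant\delta+\sum_jw(\theta_j)$, so
\eqref{eq:density} gives
\[
 \int r\,|\widetilde\psi|^2\leqslant
 \Bigl(\pi^2+\frac{4\pi}9\Bigr)\frac dM\leqslant\frac{12d}M.
\]

Finally write $\widetilde\psi=\sum_n\psi_n$, where $\psi_n$ collects
the terms with $|\lambda|=n$. The function $r$ is invariant under
multiplication by phases. Averaging over phases thus shows that
$\sum_n\int|\psi_n|^2=1$ and $\sum_n\int r|\psi_n|^2\leqslant12d/M$.
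One of the nonzero $\psi_n$, after normalization, has the required
properties.
\end{proof}

\subsection{From approximation to an exact identity}

We use Bernstein's inequality in the following form.

\begin{theorem}[{\cite[Theorem~11.1.2]{Boas}}]\label{input:bernstein}
Let $p$ be a finite linear combination of functions
$t\mapsto e^{i\omega t}$ with $\omega\in[-\sigma,\sigma]$. Then
$\sup_\R|p'|\leqslant\sigma\sup_\R|p|$.
\end{theorem}

With $\psi$ as in Lemma~\ref{lem:probe}, put $\psi_U(W)=\psi(U^{-1}W)$
and define $K\colon\cP_D\to\cP_D$ by
\[
 (KP)(U)=\int P(UW)|\psi(W)|^2\,dW=\int P(W)|\psi_U(W)|^2\,dW.
\]
The concentration of $\psi$ makes this operator close to the identity.

\begin{lemma}\label{lem:close}
For all $P\in\cP_D$ we have
$\|KP-P\|_\infty\leqslant(24dD/M)\|P\|_\infty$.
\end{lemma}
\begin{proof}
Let $e^{iH}$ be a scalar multiple of $W$ with $\|H\|=r(W)$. The
function $t\mapsto P(Ue^{itH})$ is bounded by $\|P\|_\infty$, and its
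frequencies have modulus at most $2D\,r(W)$. By
Theorem~\ref{input:bernstein},
\[
 |P(UW)-P(U)|\leqslant2D\,r(W)\|P\|_\infty.
\]
Integrate against $|\psi|^2$ and use Lemma~\ref{lem:probe}.
\end{proof}

Until the end of Section~\ref{sec:assembly} we fix
\[
 M=48dD.
\]
The error of $K$ can now be removed by translations with total weight
two.

\begin{lemma}\label{lem:reproduce}
There are $G_1,\ldots,G_J\in\Un(d)$ and nonzero real numbers
$c_1,\ldots,c_J$ with $\sum_j|c_j|=2$ such that
\[
 P(U)=\sum_{j=1}^Jc_j\int P(WG_j)|\psi_U(W)|^2\,dW
 \qquad(P\in\cP_D,\ U\in\Un(d)).
\]
\end{lemma}
\begin{proof}
By linearity it suffices to consider the real space of real-valued
$P\in\cP_D$, which is preserved by $K$. Lemma~\ref{lem:close} gives
$\|K-\id\|\leqslant1/2$, so the functional $P\mapsto(K^{-1}P)(I)$ has
norm at most two. Our space is finite-dimensional and $\Un(d)$ is
compact. Its dual unit ball is therefore the convex hull of the point
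evaluations and their negatives. Hence
\[
 P(I)=\sum_jc_j(KP)(G_j)=\sum_jc_j\int P(G_jW)|\psi(W)|^2\,dW
\]
with $\sum_j|c_j|\leqslant2$. If necessary, add two cancelling terms to
make this sum equal to two. As $\psi$ is a class function, we may
replace $G_jW$ by $WG_j$ in the integral. Apply the resulting identity
to $W\mapsto P(UW)$, and substitute $U^{-1}W$ for $W$.
\end{proof}

\subsection{Translating the probe back}

Let $\cF\subseteq L^2(\Un(d))$ be spanned by the products of an element
of $\cP_D$ with a matrix coefficient of some $\pi_\lambda$, where
$|\lambda|=n$ and $\lambda_1\leqslant M$. This finite-dimensional space
carries the unitary representations
\[
 (\cL_Uh)(W)=h(U^{-1}W),\qquad(\cR_Uh)(W)=h(WU),\qquad
 \cC_U=\cR_U\cL_U.
\]
It contains the subspaces
\[
 E=\psi\cdot\cP_D,\qquad E_U=\cL_UE=\psi_U\cdot\cP_D.
\]

Both translations can be carried out directly by Lemma~\ref{lem:rep}.

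\begin{lemma}\label{lem:translate}
There are circuits for $\cL_U$ and for $\cR_U$ on $\cF$ that together
make at most $50d^2D$ calls.
\end{lemma}
\begin{proof}
The weights of $\pi_\lambda$ have sum $n$ and coordinates in $[0,M]$.
The weights of right translation on $\cP_D$ have sum zero and
coordinates in $[-D,D]$. So the weights of $\cR$ have sum $n$ and
coordinates in $[-D,M+D]$. In the same way, the weights of $\cL$ have
sum $-n$ and coordinates in $[-M-D,D]$. Lemma~\ref{lem:rep} gives
circuits with $n+Dd$ and $-n+(M+D)d$ calls. The sum is
$(M+2D)d\leqslant50d^2D$.
\end{proof}

The next lemma is the reason for the bound in Theorem~\ref{thm:main}.
It inverts the left translation on $E_U$, although the circuit does not
know this subspace.

\begin{lemma}\label{lem:back}
There is a family of unitaries $B_U$ on $\cF$ that can be implemented
with at most $8d^2D$ calls and satisfies
\[
 B_U\cR_Uh=\cL_U^{-1}h\qquad(h\in E_U).
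\]
\end{lemma}
\begin{proof}
Since $\psi$ is a class function, we have
\[
 \cC_U(\psi P)(W)=\psi(W)\,P(U^{-1}WU)\qquad(P\in\cP_D).
\]
Thus $E$ is invariant under $\cC$, and as a representation it is a
quotient of $\cP_D$ with the conjugation action. Under conjugation, the
entries of $W$ span a copy of $U\otimes\overline U$, and so do those of
$\overline W$. Hence $E$ is a quotient of
\[
 \tau(U)=U^{\otimes2D}\otimes\overline U^{\otimes2D}.
\]

Let $\cC'_U$ act as $\cC_U$ on $E$ and as the identity on its
orthogonal complement in $\cF$. The trivial representation also occurs
in $\tau$. So there is a fixed isometry $Y$ with
$(\tau(U)\otimes I)Y=Y\cC'_U$ for all $U$. Put $B_U=\cC'_{U^{-1}}$.
To implement it, apply $Y$, then
\[
 \tau(U^{-1})=(U^{-1})^{\otimes2D}\otimes(U^T)^{\otimes2D},
\]
and undo $Y$. By Lemma~\ref{lem:inverse}, this takes at most
$4D\cdot2d^2$ calls. Finally, if $h=\cL_Uh_0$ with $h_0\in E$, then
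$B_U\cR_Uh=B_U\cC_Uh_0=h_0$.
\end{proof}

\subsection{Putting together the circuit}\label{sec:assembly}

For an isometry $X$, write $R_X=2XX^*-I$. We recall oblivious amplitude
amplification \cite{BCCKS}, keeping track of the vectors that occur.

\begin{lemma}\label{lem:amplify}
Let $S,F$ be unitaries and $X,Y$ isometries with
$X^*SY=\sin\theta\;F$, where $\theta=\pi/(4k+2)$ for an integer
$k\geqslant1$. Then
\[
 (-SR_YS^*R_X)^kSY=XF.
\]
When the left side is applied to $\varphi$ factor by factor, all
intermediate vectors lie in the span of $Y\varphi$, $SY\varphi$,
$XF\varphi$ and $S^*XF\varphi$.
\end{lemma}
\begin{proof}
Let $\|\varphi\|=1$, $x=XF\varphi$ and $y=SY\varphi$. The hypothesis
and its adjoint give
\[
 XX^*y=\sin\theta\;x,\qquad(SY)(SY)^*x=\sin\theta\;y.
\]
Write $y=\sin\theta\;x+\cos\theta\;x'$ with a unit vector $x'\perp x$.
On the real plane spanned by $x,y$, the operator $-R_X$ is the
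reflection in the line through $x'$, and $SR_YS^*$ is the reflection in
the line through $y$. Their product rotates by $2\theta$ from $x'$
towards $x$. Since $(2k+1)\theta=\pi/2$, its $k$th power sends $y$ to
$x$. Every intermediate vector lies in this plane or in its image under
$S^*$.
\end{proof}

We can now implement any unitary matrix with polynomial entries.

\begin{lemma}\label{lem:upper}
If $F\colon\Un(d)\to\Un(m)$ has entries in $\cP_D$, then
$Q(F)\leqslant166\,d^2D$.
\end{lemma}
\begin{proof}
Take $c_j,G_j$ from Lemma~\ref{lem:reproduce}, and let $s\in\C^J$ be
the unit vector with entries $\sqrt{|c_j|/2}$. On
$L^2(\Un(d))\otimes\C^J\otimes\C^m$, let $S$ be multiplication by
\[
 S(W)=\sum_{j=1}^J\sgn(c_j)\,e_je_j^*\otimes F(WG_j).
\]
This is a fixed unitary. The entries of $S(W)$ and of $S(W)^*$ lie in
$\cP_D$. For the isometry $X_U\varphi=\psi_U\otimes s\otimes\varphi$,
Lemma~\ref{lem:reproduce} gives
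\[
 X_U^*SX_U=\frac12\sum_jc_j\int F(WG_j)|\psi_U(W)|^2\,dW=\frac12F(U).
\]
Lemma~\ref{lem:amplify}, with $k=1$ and $X=Y=X_U$, yields
\begin{equation}\label{eq:final}
 -SR_{X_U}S^*R_{X_U}SX_U\varphi=\psi_U\otimes s\otimes F(U)\varphi.
\end{equation}
The four vectors listed in that lemma lie in
$E_U\otimes\C^J\otimes\C^m$. Hence so does every intermediate vector
in \eqref{eq:final}.

In particular, the computation stays in the fixed finite-dimensional
space $\mathcal H=\cF\otimes\C^J\otimes\C^m$. Extend the restriction of
$S$ to $\mathcal H\cap S^*\mathcal H$ to a unitary of $\mathcal H$.
This unitary and its adjoint can replace $S$ and $S^*$ in
\eqref{eq:final}.

It remains to implement $X_U$ and the two reflections. We have
$X_U=\cL_UX_I$, where $X_I$ is fixed. By Lemma~\ref{lem:back},
\[
 R_{X_U}=\cL_UR_{X_I}\cL_U^{-1}=\cL_UR_{X_I}B_U\cR_U
 \quad\text{on }E_U\otimes\C^J\otimes\C^m.
\]
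The circuit thus uses $\cL_U$ three times, and $\cR_U$ and $B_U$ twice
each. Lemmas~\ref{lem:translate} and~\ref{lem:back} bound the number of
calls by $(3\cdot50+2\cdot8)d^2D$.
\end{proof}

For the matching lower bound we use the differentiation method of
\cite{OYM}.

\begin{lemma}\label{lem:lower}
We have $Q(U^{-D})\geqslant(d^2-1)D$.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:circuit} satisfies
$Z(U)\varphi=U^{-D}\varphi\otimes\eta(U)$. This identity shows that
$\eta$ is smooth. Put $U=e^{itH}$, differentiate at $t=0$, and multiply
by $Z(I)^*$. With $W_j=V_{j-1}\cdots V_0$, we get
\[
 \Phi(H)\coloneqq\sum_{j=1}^NW_j^*(H\otimes I)W_j=-DH+c(H)I
\]
for a linear functional $c$. By linearity this holds for all complex
$d\times d$ matrices $H$. Now $\Phi(I)=NI$, and $\Phi$ acts as $-D$ on
the quotient by $\C I$. Its trace as a linear map is therefore
$N-(d^2-1)D$. On the other hand, $\Phi$ is a sum of maps
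$H\mapsto A^*HA$, each of which has trace $|\tr A|^2\geqslant0$.
\end{proof}

Theorem~\ref{thm:main} now follows from the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:reductions} gives the lower bound and reduces the
upper bound to Lemma~\ref{lem:upper}. For $f(U)=U^{\pm D}$ we have
$\deg f\leqslant D$. Along $U=\operatorname{diag}(e^{it},1,\ldots,1)$,
one entry of $f\otimes\overline f$ equals $e^{iDt}$, whereas elements
of $\cP_{D-1}$ have frequencies of modulus at most $D-1$. Hence
$\deg f=D$. Applying $U$ repeatedly gives $Q(U^D)=D$, and
Lemma~\ref{lem:lower} gives the last assertion.
\end{proof}

\subsection{Promises and channels}

We prove the three parts of Theorem~\ref{thm:more} in turn. The first
uses a linear combination of unitaries as in \cite{CW}.

\begin{proof}[Proof of Theorem~\ref{thm:more}(i)]
Necessity follows as in Section~\ref{sec:reductions}. Conversely, let
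$F$ have entries in $\cP_D$ and agree with $f\otimes\overline f$ on
$\Sigma$. Put
$A(U)=U^{\otimes D}\otimes\overline U^{\otimes D}\otimes I_{m^2}$.
The matrix $F$ is a positive combination of products of a monomial and
a constant unitary. Hence
\[
 F(U)=\sum_jc_jX_j^*A(U)Y_j
\]
with fixed isometries $X_j,Y_j$ and $c_j>0$. By adding two cancelling
terms, we can arrange that $c=\sum_jc_j$ satisfies
$1/c=\sin(\pi/(4k+2))$ for some $k\geqslant1$. Put
\[
 X=\sum_j\sqrt{c_j/c}\;e_j\otimes X_j,\qquad
 Y=\sum_j\sqrt{c_j/c}\;e_j\otimes Y_j,\qquad S(U)=I\otimes A(U).
\]
Then $X^*S(U)Y=F(U)/c$. The matrix
$(-S(U)R_YS(U)^*R_X)^kS(U)$ is unitary and polynomial on all of
$\Un(d)$, so Theorem~\ref{thm:main} implements it. For $U\in\Sigma$ it
sends $Y\varphi$ to $XF(U)\varphi$, by Lemma~\ref{lem:amplify}. Undoing
$X$ implements $F$, and hence $f$, on $\Sigma$.
\end{proof}

A polynomial isometry has a polynomial unitary dilation, which gives
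the second part.

\begin{proof}[Proof of Theorem~\ref{thm:more}(ii)]
A circuit with $N$ calls has Kraus operators that are homogeneous of
degree $N$ in $U$. Multiply each of them by each coordinate of the unit
vector $(\overline Ue_1)^{\otimes N}$. This gives Kraus operators for
the same channel with entries in $\cP_N$.

Conversely, Kraus operators with entries in $\cP_D$ form a Stinespring
isometry $V(U)$ with entries in $\cP_D$. The case $D=0$ is clear.
Otherwise, the matrix
\[
 \begin{pmatrix}0&V^*\\V&I-VV^*\end{pmatrix}
\]
is unitary, has entries in $\cP_{2D}$, and sends $(\varphi,0)$ to
$(0,V\varphi)$. Lemma~\ref{lem:upper} implements it with at most
$332\,d^2D$ calls.
\end{proof}

For the last part, we invert the kernel $K$ directly on the Choi
matrix.

\begin{proof}[Proof of Theorem~\ref{thm:more}(iii)]
Let $\Gamma(U)$ be the positive definite Choi matrix, and let $M$ be
large. By Lemma~\ref{lem:close}, the matrix $\Gamma'=K^{-1}\Gamma$,
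defined entrywise, tends uniformly to $\Gamma$ as $M\to\infty$. It is
Hermitian, so by compactness it is positive definite for large $M$.
Since $K$ fixes constants, $\Gamma'$ has the same partial trace over
the output as $\Gamma$. It is therefore the Choi matrix of a family of
channels $\Lambda'$. Prepare $\psi_U\in\cF$ using Lemma~\ref{lem:rep},
and apply the fixed channel determined by
\[
 hh^*\otimes\rho\longmapsto\int|h(W)|^2\Lambda'_W(\rho)\,dW
 \qquad(h\in\cF).
\]
The resulting channel has Choi matrix $(K\Gamma')(U)=\Gamma(U)$.

For the counterexample, consider the elements
\[
 x=\Re(U_{12}\overline U_{11}),\qquad
 y=\Im(U_{12}\overline U_{11}),\qquad
 z=\Im(U_{22}\overline U_{11})
\]
of $\cP_1$. They vanish at $I$ and have independent differentials
there. Motzkin's form $p=x^4y^2+x^2y^4+z^6-3x^2y^2z^2$ is nonnegative
and is not a sum of squares of real forms \cite{Motzkin}. For small
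$\varepsilon>0$, let $\Lambda_U$ prepare the state
$\operatorname{diag}(\varepsilon p,1-\varepsilon p)$. Its Choi matrix
has entries in $\cP_6$. If a circuit implemented it, then $p$ would be
a sum of squares of real analytic functions on $\Un(d)$. Restrict these
to a three-dimensional analytic submanifold through $I$ on which
$x,y,z$ are local coordinates. Their terms of lowest order would then
express Motzkin's form as a sum of squares, a contradiction.
\end{proof}

\end{document}
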